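\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{statement}{Theorem}
\renewcommand{\thestatement}{\Alph{statement}}
\theoremstyle{remark}
\newtheorem{Exp}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CG}{|^{\scriptscriptstyle\mathrm{CG}}}
\DeclareMathOperator*{\res}{Res}

\begin{document}

\title[Residues of the Chinta-Gunnells average]{A short proof of the residue formula for the quadratic Chinta-Gunnells average}
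\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaconu, Ion, Pa\c sol and Popa proved that the residue of the quadratic Chinta-Gunnells average at a short simple root is, up to an explicit product, the average of the orthogonal root system. We give a short proof of their theorem in its full generality. The residues at all the short simple roots are treated together. They satisfy two relations coming from root systems of rank two, and these relations determine them by a descent on the height. The argument uses neither the classification of root systems nor the structure theory of the numerator of the average.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Weyl group multiple Dirichlet series are Dirichlet series in several variables whose functional equations form the Weyl group of a root system $\Phi$. An early example is the double Dirichlet series of Goldfeld and Hoffstein \cite{GH}, and a general framework was proposed in \cite{BBCFH}. Chinta and Gunnells \cite{CG,CG1} built such series from a rational function $Z_\Phi$, obtained by averaging over the Weyl group. This note concerns the residues of $Z_\Phi$ in the quadratic case.

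\subsection{}
Let $\Phi$ be a finite reduced irreducible root system with simple roots $\al_1,\dots,\al_r$. The invariant inner product is scaled so that $\la\al,\al\ra=2$ for short roots, and in the simply-laced case every root counts as short. The average $Z_\Phi(\xx;u)$ is a rational function of a parameter $u$ and of the variables $x_j=\xx^{\al_j}$; its definition is recalled in Section~\ref{sec_CG}. For a short simple root $\al_i$, put
\[
\res_{x_i=1/u}Z_\Phi(\xx;u)=\lim_{x_i\to 1/u}(1-ux_i)Z_\Phi(\xx;u),
\qquad
\Phi_0=\{\al\in\Phi:\la\al,\al_i\ra=0\}.
\]
The root system $\Phi_0$ inherits its positive roots and its inner product from $\Phi$. Its average is a function of the monomials $\xx^\al$, $\al\in\Phi_0$, and hence of $\xx$. We prove the main theorem of \cite{DIPP}.

\begin{statement}[Diaconu, Ion, Pa\c sol, Popa]\label{thmA}
If $\Phi$ is not of type $G_2$, then for every short simple root $\al_i$ we have
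\[
\res_{x_i=1/u}Z_\Phi(\xx;u)=
\Biggl(Z_{\Phi_0}(\xx;u)\prod_{\substack{\al\in\Phi^+\\ \la\al,\al_i\ra=1}}\frac{1}{1-u^2\xx^{2\al}}\Biggr)\Bigg|_{x_i=1/u}.
\]
\end{statement}

In \cite{DIPP} this identity is applied to obtain residue formulas over $\F_q(t)$ and $\Q(\sqrt{-1})$, and to write $Z_\Phi$ as an average over a parabolic subgroup. We do not revisit those deductions.

\subsection{}
The only earlier proof known to us is the original one, in \cite[\S\S3, 5, 6 and Appendix A]{DIPP}. It fixes $i$ and checks that the residue, once the product is removed, satisfies the characterization of $Z_{\Phi_0}$ given in \cite{CFG,Fr}. There are three obstacles. Unwanted poles must be excluded, which is done by showing that certain double residues vanish. Some simple roots of $\Phi_0$ are not simple in $\Phi$; they are listed type by type, and their functional equations are extracted from the inversion sets of the corresponding reflections. Finally, the numerator of the residue must be shown to be a polynomial in the variables of $\Phi_0$. This uses degree bounds, a further inspection of cases and, in type $A$, the twisted Chinta-Gunnells action.

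\subsection{}
None of these steps is needed if $i$ is allowed to vary. For each short simple root $\al$ we form a function $E_\al$ that measures the failure of Theorem~\ref{thmA}. It involves only monomials $\xx^\lam$ with $\lam$ orthogonal to $\al$, and it has no constant term. Every other simple root $\bt$ contributes one relation.
\begin{itemize}
\item If $\la\al,\bt\ra$ is odd, we compute the residue of $Z_\Phi$ at $\xx^{\al+\bt}=1/u$ in two ways, and find $\sg_\al E_\bt=\sg_\bt E_\al$.
\item If $\la\al,\bt\ra$ is even, one of $\bt$, $\al+\bt$ is a root orthogonal to $\al$, and $E_\al$ inherits from $Z_\Phi$ the functional equation for that root.
\end{itemize}
To leading order at $u=0$ these relations merely permute monomials, and any non-constant monomial is moved by one of them to a monomial of smaller degree. Hence all the $E_\al$ vanish.

\subsection{}
Several ingredients have precedents. It is observed in \cite{DIPP} that $Z_\Phi$ has no pole at $x_i=-1/u$ and that its residue is even; both facts are reproved in Lemma~\ref{lem_R}. Functional equations are commonly used to pass from one pole to another, as in \cite[\S6]{DPP}. Induction on the height is a known way to show that a multiple Dirichlet series is determined by its functional equations; see Whitehead \cite{Wh}, Sawin and Whitehead \cite{SW}, and Popa and Walsh \cite{PW}, who point out that it avoids the analysis of Weyl group orbits in \cite{CFG,Fr}. Our two relations follow the pattern of Brink's description of the centralizer of a reflection \cite{Br,Al}, in which odd edges of the Coxeter diagram carry one simple root to another, and even edges produce orthogonal reflections. What we add is the relation between adjacent residues, and its use in a descent on the whole family of residues, to leading order in $u$.

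Beyond elementary facts on root systems, the only result we assume is the existence of the Chinta-Gunnells action, which is needed to define $Z_\Phi$. The standard description of the denominator of $Z_\Phi$ is proved in Appendix~\ref{app}. The proof of Theorem~\ref{thmA} occupies Sections~\ref{sec_res} and~\ref{sec_proof}.

\section{The Chinta-Gunnells average}\label{sec_CG}

\subsection{}
From now on $\Phi$ is a finite reduced root system, possibly reducible or empty, in which every root has square length $2$ (\emph{short}) or $4$ (\emph{long}). This class contains the root systems of Theorem~\ref{thmA} and all their sub-systems. We write $W$ for the Weyl group, $\sg_\al$ for the reflection in $\al$, $\Pi$ for the set of simple roots, $Q$ for the root lattice, and $Q^+$ for the set of non-negative integral combinations of $\Pi$. The short roots in $\Pi$ and in $\Phi^+$ form the sets $\Pi^s$ and $\Phi^{s,+}$.

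For $\lam\in Q$ and $\al\in\Phi$, the number $\la\lam,\al\ra$ is an integer, and it is even if $\al$ is long. In particular, two roots with odd inner product are both short. Two non-proportional short roots have inner product $0$ or $\pm1$.

\subsection{}
Let $\F=\Q(u)$, let $\F[Q]$ be the ring of Laurent polynomials spanned by the $\xx^\lam$, $\lam\in Q$, and let $\F(Q)$ be its field of fractions. By a \emph{polynomial} we mean an element of $\F[Q^+]$. For $w\in W$ and $\al\in\Phi$, define automorphisms of $\F(Q)$ over $\F$ by
\[
w\,\xx^\lam=\xx^{w\lam},\qquad \eps_\al\,\xx^\lam=(-1)^{\la\lam,\al\ra}\xx^\lam,
\]
and put $f^\pm_\al=\frac12(f\pm\eps_\al f)$. Note that $\eps_\al$ fixes $\xx^\al$ and commutes with $\sg_\al$. For \emph{every} root $\al$, simple or not, let
\begin{equation}\label{e_T}
T_\al f=\begin{cases}
\dfrac{1-u\xx^{-\al}}{1-u\xx^{\al}}\,\sg_\al f^+_\al+\xx^{-\al}\,\sg_\al f^-_\al &\text{if $\al$ is short,}\\[2mm]
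\sg_\al f&\text{if $\al$ is long.}
\end{cases}
\end{equation}
It is immediate that
\begin{equation}\label{e_rules}
wT_\al w^{-1}=T_{w\al},\qquad\text{and}\qquad T_\al(gf)=(\sg_\al g)\,T_\al f\quad\text{if }\eps_\al g=g .
\end{equation}
By \cite[Theorem 3.2]{CG1}, with $n=2$ and in the normalization of \cite{DIPP}, there is a right action of $W$ on $\F(Q)$ such that $f\CG\sg_\al=T_\al f$ for all $\al\in\Pi$.

\subsection{}
Let $m_\al=2$ for $\al$ short and $m_\al=1$ for $\al$ long, and put
\[
\Delta=\prod_{\ga\in\Phi^+}(1-\xx^{m_\ga\ga}),\qquad
D=\prod_{\ga\in\Phi^{s,+}}(1-u^2\xx^{2\ga}).
\]
The Chinta-Gunnells average is
\[
Z_\Phi=\sum_{w\in W}\Delta^{-1}\CG w=\frac1\Delta\sum_{w\in W}1|w,
\qquad\text{where}\quad f|w=\Delta\cdot\bigl((f/\Delta)\CG w\bigr).
\]
By construction,
\begin{equation}\label{e_inv}
T_\al Z_\Phi=Z_\Phi\qquad\text{for all }\al\in\Pi .
\end{equation}
If $\Phi$ is reducible, its components act on disjoint sets of variables, and $Z_\Phi$ is the product of their averages. A component with only long roots acts by ordinary substitutions, and its average is $1$. (Such a component occurs in $\Phi_0$ when $\Phi$ is of type $C_3$.)

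The following fact is standard; compare \cite{CFG}, \cite[\S3]{CG1} and \cite[\S2]{DIPP}. A proof is included in Appendix~\ref{app}.

\begin{lemma}\label{lem_den}
The function $DZ_\Phi$ is a polynomial with constant term $1$.
\end{lemma}

\section{The residue on the orthogonal lattice}\label{sec_res}

\subsection{}\label{sec_restr}
For any short root $\al$, let
\[
Q_\al=\{\lam\in Q:\la\lam,\al\ra=0\},\qquad
\Phi_\al=\Phi\cap Q_\al,\qquad
P_\al=\prod_{\substack{\de\in\Phi^+\\ \la\de,\al\ra=1}}(1-u\xx^{2\de-\al}).
\]
We put $Q_\al^+=Q_\al\cap Q^+$, and take $\Phi_\al^+=\Phi_\al\cap\Phi^+$ as the positive roots of $\Phi_\al$. Both $P_\al$ and $Z_{\Phi_\al}$ belong to the subfield $\F(Q_\al)$ of $\F(Q)$.

Denote by $H_\al$ the hypersurface $\xx^\al=1/u$. It is irreducible, because $\al$ belongs to a basis of $Q$. Since $Q_\al\cap\Z\al=0$, the monomials $\xx^\lam$, $\lam\in Q_\al$, remain linearly independent on $H_\al$. Therefore \emph{a function in $\F(Q_\al)$ has no pole along $H_\al$, and is determined by its restriction to $H_\al$.}

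\subsection{}
Let $\NN_\al\subset\F(Q_\al)$ be the set of functions that can be written as
\begin{equation}\label{e_N}
\frac{N}{\prod_j(1-u^{k_j}\xx^{\mu_j})},
\end{equation}
where $N\in\F[Q_\al^+]$ has constant term $1$, the product is finite, $k_j\ge1$, and $0\ne\mu_j\in Q_\al^+$. This set is closed under multiplication, and it contains $Z_{\Phi_\al}$ by Lemma~\ref{lem_den}. If $\al$ is simple it also contains $P_\al$, since each $2\de-\al=\de+\sg_\al\de$ is then a sum of two positive roots.

\begin{lemma}\label{lem_R}
Let $\al\in\Pi^s$. Then $Z_\Phi$ has no pole along $\xx^\al=-1/u$, and there is a unique $R_\al\in\F(Q_\al)$ such that
\begin{equation}\label{e_R}
(1-u\xx^\al)Z_\Phi=R_\al\quad\text{on }H_\al .
\end{equation}
Moreover, $R_\al\in\NN_\al$.
\end{lemma}

\begin{proof}
Write $x=\xx^\al$ and $D'=D/(1-u^2x^2)$. As $D'$ is fixed by $\sg_\al$ and $\eps_\al$, the function $f=D'Z_\Phi$ satisfies $T_\al f=f$. In terms of $A=(1-ux)f^+_\al$ and $B=f^-_\al$, this says that
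\[
A=\sg_\al A,\qquad B=x^{-1}\sg_\al B .
\]
By Lemma~\ref{lem_den}, the denominators of $A$ and $B$ divide $1-u^2x^2$ in $\F[Q]$. By the two equations, they also divide $1-u^2x^{-2}$, which is coprime to $1-u^2x^2$. Thus $A$ and $B$ are Laurent polynomials. The formula
\[
Z_\Phi=\frac1{D'}\Bigl(\frac{A}{1-ux}+B\Bigr)
\]
now shows that there is no pole along $x=-1/u$, and that $(1-ux)Z_\Phi=A/D'$ on $H_\al$.

Every monomial $\xx^\lam$ in $A$ or $D'$ has $\la\lam,\al\ra$ even. For such $\lam$, the vector $\frac12(\lam+\sg_\al\lam)=\lam-\frac12\la\lam,\al\ra\al$ lies in $Q_\al$, and
\[
\xx^\lam=u^{-\la\lam,\al\ra/2}\,\xx^{(\lam+\sg_\al\lam)/2}\quad\text{on }H_\al .
\]
Writing $A=\sum a_\lam\xx^\lam$, we see that \eqref{e_R} holds with
\[
R_\al=\frac{\sum_\lam a_\lam\,u^{-\la\lam,\al\ra/2}\,\xx^{(\lam+\sg_\al\lam)/2}}
{\prod_{\ga\in\Phi^{s,+}\setminus\{\al\}}\bigl(1-u^{2-\la\ga,\al\ra}\xx^{\ga+\sg_\al\ga}\bigr)} .
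\]
Uniqueness follows from \S\ref{sec_restr}.

The denominator has the form required in \eqref{e_N}, because $\la\ga,\al\ra\le1$ and $\sg_\al\ga\in\Phi^+$. Since $(1+ux)A=(DZ_\Phi)^+_\al$, Lemma~\ref{lem_den} shows that $A$ is a polynomial with $a_0=1$. As $A=\sg_\al A$, both $\lam$ and $\sg_\al\lam$ lie in $Q^+$ whenever $a_\lam\ne0$. Their mean therefore lies in $Q_\al^+$, and it is zero only for $\lam=0$. Hence $R_\al\in\NN_\al$.
\end{proof}

\subsection{}
On $H_\al$ we have $u\xx^{2\de-\al}=u^2\xx^{2\de}$. Therefore Theorem~\ref{thmA} is obtained by restricting the following identity to $H_\al$, with $\al=\al_i$.

\begin{Thm}\label{thm_res}
For every $\al\in\Pi^s$ we have $P_\al R_\al=Z_{\Phi_\al}$.
\end{Thm}

\begin{Exp}
In type $A_2$, with $\Pi=\{\al,\bt\}$, $x=\xx^\al$ and $y=\xx^\bt$, we have
\[
Z_\Phi=\frac{1-u^2xy}{(1-ux)(1-uy)(1-u^2x^2y^2)},\qquad A=1-u^3xy^2,\qquad B=uy .
\]
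Thus $R_\al=1/(1-uxy^2)=1/P_\al$, in agreement with $\Phi_\al=\emptyset$.
\end{Exp}

\section{The residue as an average}\label{sec_proof}

\subsection{}
For $\al\in\Pi^s$, let
\[
E_\al=P_\al R_\al-Z_{\Phi_\al}.
\]
Any simple root $\bt\ne\al$ has $\la\al,\bt\ra\in\{0,-1,-2\}$. We attach a relation to $\bt$, according to the parity of this number, and then show that these relations force all the $E_\al$ to vanish. We begin with the odd case, in which $\bt$ is short as well.

\begin{Prop}\label{prop_odd}
If $\al,\bt\in\Pi^s$ and $\la\al,\bt\ra=-1$, then $\sg_\al E_\bt=\sg_\bt E_\al$.
\end{Prop}

\begin{proof}
Put $x=\xx^\al$, $y=\xx^\bt$ and $\ga=\al+\bt=\sg_\al\bt=\sg_\bt\al$. Written out, the equation $Z_\Phi=T_\al Z_\Phi$ reads
\[
Z_\Phi=\frac{(1-u)(1+x^{-1})}{2(1-ux)}\,\sg_\al Z_\Phi+\frac{(1+u)(1-x^{-1})}{2(1-ux)}\,\sg_\al\eps_\al Z_\Phi .
\]
We multiply by $1-uxy=\sg_\al(1-uy)$ and restrict to $H_\ga$. Since $\eps_\al y=-y$, Lemma~\ref{lem_R} shows that $\eps_\al Z_\Phi$ has no pole along $H_\bt$, so the second term contributes nothing. On $H_\ga$ we have $ux=y^{-1}$ and $x^{-2}=uy/x$, and we obtain there
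\[
\begin{aligned}
(1-uxy)Z_\Phi&=\frac{(1-u)(1+x^{-1})}{2(1-y^{-1})}\,\sg_\al R_\bt\\
&=\frac{1-u}{2(1-x^{-1})(1-y^{-1})}\cdot(1-uy/x)\,\sg_\al R_\bt .
\end{aligned}
\]
The left-hand side and the last fraction do not change when $\al$ and $\bt$ are interchanged. Hence
\begin{equation}\label{e_RR}
(1-uy/x)\,\sg_\al R_\bt=(1-ux/y)\,\sg_\bt R_\al
\end{equation}
on $H_\ga$. Both sides belong to $\F(Q_\ga)$, so \eqref{e_RR} holds identically, by \S\ref{sec_restr}.

The set $\sg_\al\Phi^+$ is obtained from $\Phi^+$ by replacing $\al$ with $-\al$, and $\la\al,\ga\ra=1$. It follows that $\sg_\al\Phi_\bt^+=\Phi_\ga^+$, and that $\sg_\al P_\bt$ is $P_\ga$ with the factor for $\de=\al$ omitted. The same holds with $\al$ and $\bt$ interchanged, so
\[
\sg_\al Z_{\Phi_\bt}=Z_{\Phi_\ga}=\sg_\bt Z_{\Phi_\al},\qquad
\sg_\al P_\bt=\frac{P_\ga}{1-ux/y},\qquad
\sg_\bt P_\al=\frac{P_\ga}{1-uy/x}.
\]
Together with \eqref{e_RR}, this proves the claim.
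\end{proof}

\subsection{}
In the even case the relation involves $E_\al$ alone.

\begin{Prop}\label{prop_even}
Let $\al\in\Pi^s$ and $\bt\in\Pi$ have inner product $0$ or $-2$, and put $\ga=\bt$ or $\ga=\al+\bt$, respectively. Then $\ga\in\Phi_\al^+$ and $T_\ga E_\al=E_\al$.
\end{Prop}

\begin{proof}
We first check that
\begin{enumerate}
\item[(a)] $\ga$ is a simple root of $\Phi_\al$;
\item[(b)] $T_\ga Z_\Phi=Z_\Phi$;
\item[(c)] $\sg_\ga$ permutes $\Phi^{s,+}\setminus\{\ga\}$.
\end{enumerate}
All three are clear if $\ga=\bt$. Otherwise $\bt$ is long, and $\ga=\sg_\bt\al$ is a root orthogonal to $\al$. Its only decomposition as a sum of two positive roots is $\al+\bt$, and $\al\notin\Phi_\al$; this gives (a). By \eqref{e_rules} we have $T_\ga=\sg_\bt T_\al\sg_\bt=T_\bt T_\al T_\bt$, which gives (b). Finally, $\sg_\ga=\sg_\bt\sg_\al\sg_\bt$, where $\sg_\bt$ permutes $\Phi^{s,+}$ and $\sg_\al$ permutes $\Phi^{s,+}\setminus\{\al\}$; this gives (c).

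The automorphisms $\sg_\ga$ and $\eps_\ga$ fix $\xx^\al$ and preserve the field $\F(Q_\al)$, which contains the coefficients of $T_\ga$. We may therefore apply $T_\ga$ to \eqref{e_R}, and (b) and the uniqueness of $R_\al$ yield $T_\ga R_\al=R_\al$. The roots $\de$ that occur in $P_\al$ are short and different from $\ga$, so $\sg_\ga P_\al=P_\al$ by (c). Also $\eps_\ga P_\al=P_\al$, since $\la2\de-\al,\ga\ra$ is even. Thus $T_\ga$ fixes $P_\al R_\al$, by \eqref{e_rules}. It fixes $Z_{\Phi_\al}$ by (a) and by \eqref{e_inv} applied to $\Phi_\al$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_res}}
Each $E_\al$ is a difference of two elements of $\NN_\al$. We can thus write it with a denominator as in \eqref{e_N}, and with a numerator in $\F[Q_\al^+]$ that has no constant term.

Suppose that not all the $E_\al$, $\al\in\Pi^s$, are zero. Let $d\in\Z$ be the least order at $u=0$ of a non-zero coefficient of any of these numerators. The denominators equal $1$ at $u=0$, so the functions
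\[
e_\al=(u^{-d}E_\al)\big|_{u=0}\in\Q[Q_\al^+],\qquad\al\in\Pi^s,
\]
are polynomials without constant term, not all zero. Among all pairs $(\al,\lam)$ such that $\xx^\lam$ occurs in $e_\al$, choose one for which $\lam$ has the smallest height. Since $\lam\in Q^+$ and $\la\lam,\lam\ra>0$, there is a simple root $\bt$ with
\[
n:=\la\lam,\bt\ra>0 .
\]
We have $\bt\ne\al$, because $\la\lam,\al\ra=0$.

\emph{Case I: $\la\al,\bt\ra=-1$.} Proposition~\ref{prop_odd} gives $e_\bt=\sg_\al\sg_\bt e_\al$. Hence $e_\bt$ contains the monomial with exponent $\sg_\al\sg_\bt\lam=\lam-n(\al+\bt)$.

\emph{Case II: $\la\al,\bt\ra\in\{0,-2\}$.} Let $\ga$ be as in Proposition~\ref{prop_even}, so that $\la\lam,\ga\ra=n$. Then $e_\al$ is fixed by the operator obtained from $T_\ga$ by setting $u=0$. By \eqref{e_T}, this operator is the following permutation of the monomials, whether $\ga$ is short or long:
\[
\xx^\mu\longmapsto\begin{cases}\xx^{\sg_\ga\mu}&\text{if $\la\mu,\ga\ra$ is even,}\\
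\xx^{\sg_\ga\mu-\ga}&\text{if $\la\mu,\ga\ra$ is odd.}\end{cases}
\]
Hence $e_\al$ contains a monomial with exponent $\lam-k\ga$, where $k\in\{n/2,\,n,\,n+1\}$.

In both cases we have found an exponent of smaller height than $\lam$, which is a contradiction. Therefore $E_\al=0$ for all $\al\in\Pi^s$. This proves Theorem~\ref{thm_res}, and with it Theorem~\ref{thmA}. \qed

\appendix
\section{Proof of Lemma~\ref{lem_den}}\label{app}

\subsection{}
We first show that $\Delta DZ_\Phi$ is a polynomial with constant term $1$. For $\al\in\Pi$ we write $x=\xx^\al$. Since $\Delta/\sg_\al\Delta=-x^{m_\al}$, we have $f|\sg_\al=-x^{m_\al}T_\al f$.

For $w\in W$, let $\Phi(w)=\{\ga\in\Phi^+:w\ga\notin\Phi^+\}$, let $D_w$ be the product of $1-u^2\xx^{2\ga}$ over the short roots $\ga\in\Phi(w)$, and put $N_w=D_w\cdot(1|w)$. We claim that $N_w$ is a linear combination of monomials with exponents $\sum_{\ga\in\Phi(w)}k_\ga\ga$, where all the $k_\ga$ are positive integers. This is clear for $w=1$. If $w\sg_\al$ is longer than $w$, then $\Phi(w\sg_\al)=\sg_\al\Phi(w)\sqcup\{\al\}$. By \eqref{e_T} and \eqref{e_rules}, $N_{w\sg_\al}$ is obtained from $N_w$ by replacing each $\xx^\lam$ with $\xx^{\sg_\al\lam}$ times one of
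\[
-x(x-u)(1+ux),\qquad -x(1-u^2x^2),\qquad -x .
\]
The claim follows by induction on the length. In particular, $N_w$ is a polynomial without constant term for $w\ne1$, so $\Delta DZ_\Phi=\sum_w(D/D_w)N_w$ is as stated.

\subsection{}
It remains to show that $Z_\Phi$ has no pole along any component of $\xx^{m_\ga\ga}=1$, for $\ga\in\Phi$. Suppose first that $\ga=\al$ is simple. The function $G=\Delta Z_\Phi$ has no pole along $x^{m_\al}=1$, and it satisfies $G=-x^{m_\al}T_\al G$. On $x=1$ we have $\sg_\al G^\pm_\al=G^\pm_\al$. On $x=-1$, for $\al$ short, we have $\sg_\al G^\pm_\al=\pm G^\pm_\al$. In both cases \eqref{e_T} gives $T_\al G=G$ there. Thus $G$ vanishes on $x^{m_\al}=1$, which cancels the simple zeros of $\Delta$.

Now suppose that the assertion holds for a root $\ga$, and let $\al\in\Pi$. Since $\eps_\al$ fixes $\xx^{m_\ga\ga}$, the function $\eps_\al Z_\Phi$ has no pole along $\xx^{m_\ga\ga}=1$ either. The equation $Z_\Phi=T_\al Z_\Phi$ then gives the assertion for $\sg_\al\ga$. Every root is conjugate to a simple root, so the proof is complete. \qed

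\end{document}
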